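# Exact one-loop scalar contributions to the S, T, U parameters in 3-3-1 models and their decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oblique parameter $T$ has been reported to bound the scales of 3-3-1 models from above. In the model with right-handed neutrinos the reported limits are $f\lesssim10$ GeV, $v_{\chi'}\lesssim14$ TeV and $m_A\lesssim400$ GeV. We compute the complete one-loop dependence of $S$, $T$ and $U$ on the three-triplet scalar potential, for any embedding of the electric charge. The result includes the scalar–$Z'$ and scalar–bilepton loops. It is finite, gauge independent, and exact in the mixing angles and in $v/v_{\chi'}$. From it we prove an explicit bound on the scalar contribution to $T$, which tends to zero as $fv_{\chi'}$ grows. We construct globally stable vacua in which the scalar contributions to $T$ and $U$ vanish exactly for every $f$ and $v_{\chi'}$. The reported upper limits therefore do not hold, and neither does the limit recently reported for the two-triplet model. For an aligned Higgs sector with large mass splittings, $T$ bounds $fv_{\chi'}$ from below.

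## I. Introduction

The parameters $S$, $T$ and $U$ [1] describe how new particles modify the electroweak vacuum polarizations. Models based on $SU(3)_C\times SU(3)_L\times U(1)_N$ (3-3-1) [2–5] contribute to them through both new vectors and new scalars. The vector contributions were studied in Refs. [6,7]. The scalars have usually been treated with the formulas of the two-Higgs-doublet model (2HDM), as in Ref. [8], which also considered loops of the heavy charged states.

Three recent papers conclude that the scalars cannot be heavy.

- For the model with right-handed neutrinos (331RHN), Doff and Pires [9] find $f\lesssim10$ GeV for the trilinear coupling and $v_{\chi'}\lesssim14$ TeV for the breaking scale. They also find $m_A\lesssim400$ GeV, $m_H\lesssim770$ GeV and $m_{h_1^+}\lesssim800$ GeV.
- For its two-triplet version, Doff [10] finds a breaking scale below about 10 TeV.
- For the model with $\beta=-\sqrt3$, Rehman *et al.* [11] numerically find a breaking scale below 2.3 TeV.

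Such limits conflict with the expectation that heavy states decouple [12,13]. The standard formulas for doublets and singlets [14] do not settle the matter, because they assume the gauge group $SU(2)_L\times U(1)_Y$. In a 3-3-1 model the weak currents also connect physical scalars to the Goldstone bosons of the heavy vectors. The resulting loops grow with the squared scalar masses.

We include these loops and obtain the scalar contribution in closed form. To our knowledge, neither the exact expressions nor the bounds derived from them have been given before. Our subtraction extends the one used in Ref. [14]. The stable vacua of Sec. IV B are related to the custodial 3-3-1 potential of Hue and Ninh [15] and to the twisted custodial symmetry of Gérard and Herquet [16].

Section II gives the spectrum. In Sec. III we compute the oblique parameters, and in Sec. IV we derive their consequences. We conclude in Sec. V. The Appendix bounds $S$ and $U$.

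## II. Main aspects of the model

### A. Fermion content

The electric charge is $Q=T_3+\beta T_8+N$, and the 331RHN has $\beta=-1/\sqrt3$. We keep $\beta$ arbitrary. At fixed vacuum expectation values (VEVs), the fermion loops in the vector self-energies do not depend on the scalar potential. The fermion representations are therefore not needed.

### B. Scalar sector

The triplets $\eta$, $\rho$, $\chi$ have $N=-\frac12-\frac{\beta}{2\sqrt3}$, $\frac12-\frac{\beta}{2\sqrt3}$, $\frac{\beta}{\sqrt3}$. We use the potential of Ref. [9],

$$
\begin{aligned}
V={}&\mu_\chi^2|\chi|^2+\mu_\eta^2|\eta|^2+\mu_\rho^2|\rho|^2+\lambda_1|\chi|^4+\lambda_2|\eta|^4+\lambda_3|\rho|^4\\
&+\lambda_4|\chi|^2|\eta|^2+\lambda_5|\chi|^2|\rho|^2+\lambda_6|\eta|^2|\rho|^2\\
&+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2-\frac f{\sqrt2}(\det\Phi+{\rm H.c.}),
\end{aligned}\tag{1}
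$$

where $\Phi$ is the matrix with columns $\eta,\rho,\chi$. Its diagonal entries are $\Phi_{ii}=(v_i+R_i+iI_i)/\sqrt2$, with

$$
v_1=v_\eta=vc,\qquad v_2=v_\rho=vs,\qquad v_3=v_{\chi'}\equiv w,
$$

where $c=\cos\phi$ and $s=\sin\phi$. We assume that all physical squared masses are positive, and define

$$
M^2=\frac{fw}{\sin2\phi},\qquad \delta=\frac{fv_1v_2}{2w},\qquad \tan\gamma=\frac{vsc}{w},\qquad \epsilon_i=\frac{v_i^2}{v_i^2+w^2}\quad(i=1,2).\tag{2}
$$

The minimum conditions eliminate the $\mu^2$ parameters. The quadratic terms that do not involve the $R_i$ are then

$$
\frac{\delta w^2}{2}\Big(\sum_i\frac{I_i}{v_i}\Big)^2+\sum_{i<j}\Big(\frac{\lambda'_{ij}}2+\frac{\delta w^2}{v_i^2v_j^2}\Big)\big|v_i\Phi_{ij}+v_j\Phi_{ji}^*\big|^2,\tag{3}
$$

with $(\lambda'_{12},\lambda'_{13},\lambda'_{23})=(\lambda_9,\lambda_7,\lambda_8)$. The four squares identify the states $A$, $h_1^\pm$, $H''$ and $h_2^\pm$, named as in the 331RHN. Their exact masses are

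$$
\begin{aligned}
m_A^2&=M^2+\delta, & p\equiv m^2_{h_1^+}&=M^2+\tfrac12\lambda_9v^2,\\
z_1\equiv m^2_{H''}&=\frac{\frac12\lambda_7v_1^2+\delta}{\epsilon_1},\qquad & z_2\equiv m^2_{h_2^+}&=\frac{\frac12\lambda_8v_2^2+\delta}{\epsilon_2}.
\end{aligned}\tag{4}
$$

Note that $m_A^2\sin^2\gamma=\delta$. By Eq. (3), $\epsilon_1$ and $\epsilon_2$ are the doublet fractions of $H''$ and $h_2^\pm$. Since $\epsilon_1+\epsilon_2\le v^2/w^2$, both states are almost pure $SU(2)_L$ singlets.

The neutral fields of the Higgs basis are

$$
h_v=cR_1+sR_2,\quad H_\perp=sR_1-cR_2,\quad G^0=cI_1-sI_2,\quad A_\perp=sI_1+cI_2 .
$$

In this basis $A=\cos\gamma\,A_\perp+\sin\gamma\,I_3$. The CP-even squared-mass matrix $\mathcal M$ of $(h_v,H_\perp,R_3)$ has entries

$$
\begin{aligned}
\mathcal M_{hh}&=2v^2(\lambda_2c^4+\lambda_3s^4+\lambda_6s^2c^2),\\
\mathcal M_{h\perp}&=v^2sc\,(2\lambda_2c^2-2\lambda_3s^2-\lambda_6\cos2\phi),\\
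\mathcal M_{\perp\perp}&=M^2+2v^2s^2c^2(\lambda_2+\lambda_3-\lambda_6),\\
\mathcal M_{h3}&=vw(\lambda_4c^2+\lambda_5s^2)-fvsc,\\
\mathcal M_{\perp3}&=vw\,sc\,(\lambda_4-\lambda_5)+\tfrac12fv\cos2\phi,\\
\mathcal M_{33}&=2\lambda_1w^2+\delta .
\end{aligned}\tag{5}
$$

We call its eigenvalues $x_k$, with $x_1=m_h^2$ for the observed Higgs boson. The components of the $k$-th unit eigenvector along $h_v$ and $H_\perp$ are $a_k$ and $b_k$.

### C. Gauge sector

We have $m_W=gv/2$, and we define $m_Z\equiv m_W/c_W$. The two bileptons have squared masses $y_i=g^2(v_i^2+w^2)/4$ and charges $Q_{1,2}=(\sqrt3\beta\pm1)/2$.

The $Z'$ couples to $\sqrt3\,g_*(T_8-\beta t_W^2Y)$, where $Y=Q-T_3$ and $g_*=g/\sqrt{3(1-\beta^2t_W^2)}$. Acting on the vacuum, the generators of $Z$ and $Z'$ give the field directions $m_ZG^0$ and $d_0G^0+d_1A_\perp-g_*wI_3$, where

$$
d_0=\tfrac12g_*v(\cos2\phi+\sqrt3\beta t_W^2),\qquad d_1=\tfrac12g_*v\sin2\phi .
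$$

The $(Z,Z')$ mass matrix is the Gram matrix of these directions,

$$
\begin{pmatrix}m_Z^2&m_Zd_0\\ m_Zd_0&d_0^2+M'^2\end{pmatrix},\qquad M'^2=g_*^2w^2+d_1^2 .\tag{6}
$$

Let $M_n^2$ and $(O_n,O_n')$, $n=1,2$, be its eigenvalues and unit eigenvectors. The corresponding Goldstone bosons have components

$$
u_n=\frac{m_ZO_n+d_0O_n'}{M_n},\qquad r_n=\frac{d_1O_n'}{M_n}\tag{7}
$$

along $G^0$ and $A_\perp$. Together with $A$ they form an orthonormal basis of the CP-odd fields, so

$$
\sum_nu_n^2=1,\qquad\sum_nu_nr_n=0,\qquad\sum_nr_n^2=\sin^2\gamma.\tag{8}
$$

## III. Computation of the scalar contributions

### A. Preliminaries

Loops containing only scalars are not gauge independent, so we must first define the scalar contribution.

At fixed VEVs, the ten couplings $(\lambda_1,\dots,\lambda_9,f)$ correspond one-to-one to the ten quantities $(\mathcal M,m_A^2,p,z_1,z_2)$. Indeed, $m_A^2$ fixes $f$, then $\mathcal M$ fixes $\lambda_1,\dots,\lambda_6$, and the remaining masses fix $\lambda_7,\lambda_8,\lambda_9$. There is thus a unique *reference potential* in which every physical scalar has mass $m_h$.

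A hat denotes a quantity minus its value for the reference potential, at the same VEVs and gauge couplings. From now on $S$, $T$, $U$ denote these differences. They contain all the one-loop dependence of the oblique parameters on $f$ and the $\lambda_i$.

Let $\Pi_{11}$, $\Pi_{33}$, $\Pi_{3Q}$ be the transverse self-energies for the generators $T_1$, $T_3$, $Q$, with the external gauge couplings removed. With $\Sigma=64\pi^2\hat\Pi$, the definitions of Ref. [1] read

$$
\alpha T=\frac{\Sigma_{11}(0)-\Sigma_{33}(0)}{16\pi^2v^2},\qquad S=\frac{\Sigma'_{33}(0)-\Sigma'_{3Q}(0)}{4\pi},\qquad U=\frac{\Sigma'_{11}(0)-\Sigma'_{33}(0)}{4\pi}.\tag{9}
$$

Tadpoles drop out of Eq. (9). They do not depend on $q^2$, and they contribute equally to $\Pi_{11}$ and $\Pi_{33}$ because all the scalars are $SU(2)_L$ doublets or singlets.

We do not recompute the effects present in the reference theory, which depend on neither $f$ nor the $\lambda_i$. They include the tree-level $Z$–$Z'$ mixing, for which Eq. (6) gives

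$$
\frac{m_Z^2}{M_1^2}-1=\frac{d_0^2}{M'^2-M_1^2}\simeq\frac{v^2}{4w^2}\big(\cos2\phi+\sqrt3\beta t_W^2\big)^2,\tag{10}
$$

and the vector loops [6,7], which also decrease with $w$. As $w\to\infty$, the extra scalars of the reference theory become singlets and one degenerate doublet, which do not contribute to the oblique parameters. Our subtraction then reduces to the usual Standard Model (SM) one.

### B. Scalar contributions to the vacuum polarizations

Write the scalars as real fields $\varphi$, with $D_\mu\varphi=(\partial_\mu-A^a_\mu\theta^a)\varphi$ and $\theta^a$ real and antisymmetric. Let $i,j$ label the physical scalars, with unit vectors $e_i$. Let $V$ label a real massive vector and its Goldstone direction $\theta^V\langle\varphi\rangle/M_V$.

The $A^aA^V\varphi_i$ coupling is

$$
-e_i\cdot\{\theta^a,\theta^V\}\langle\varphi\rangle=-2M_V\theta^a_{iV}.
$$

The equality holds because $[\theta^a,\theta^V]\langle\varphi\rangle$ is a Goldstone direction and is therefore orthogonal to $e_i$.

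Only three kinds of diagram contain a physical scalar: the seagull, the two-scalar bubble and the scalar–vector bubble. Put $A_0(x)=x(\ln x-1)$ and $X=\tau x+(1-\tau)y-\tau(1-\tau)q^2$. In Feynman gauge with minimal subtraction, the first two kinds give

$$
\mathcal F(x,y)=A_0(x)+A_0(y)-2\int_0^1d\tau\,A_0(X)\tag{11}
$$

for each pair of scalars. When one member of the pair is a Goldstone boson of squared mass $y$, the scalar–vector bubble must be added. This gives

$$
\mathcal G(x,y)=\mathcal F(x,y)+4y\int_0^1d\tau\ln X.\tag{12}
$$

The scalar mixing matrix is arbitrary at the degenerate reference point, so the subtraction can be made term by term:

$$
16\pi^2\hat\Pi_{ab}=\sum_{i<j}\theta^a_{ij}\theta^b_{ij}\,\hat{\mathcal F}(m_i^2,m_j^2)+\sum_{i,V}\theta^a_{iV}\theta^b_{iV}\,\hat{\mathcal G}(m_i^2,M_V^2).\tag{13}
$$

Here $\hat{\mathcal F}(x,y)=\mathcal F(x,y)-\mathcal F(m_h^2,m_h^2)$ and $\hat{\mathcal G}(x,y)=\mathcal G(x,y)-\mathcal G(m_h^2,y)$.

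Equation (13) is finite, because the ultraviolet poles of $\mathcal F$ and $\mathcal G$ depend only on $q^2$ and the vector masses.

It is also independent of the gauge parameter. In an $R_\xi$ gauge the Euclidean vector propagator is

$$
\frac{\delta_{\mu\nu}+k_\mu k_\nu/M_V^2}{k^2+M_V^2}-\frac{k_\mu k_\nu/M_V^2}{k^2+\xi M_V^2}.
$$

With the vertices $2M_V\theta_{iV}$, the second term cancels the transverse part of the scalar–Goldstone bubble. The remaining Goldstone seagull does not depend on the potential and cancels in the subtraction.

The required matrix elements follow from Sec. II.

- The generator $2T_1$ connects $h_v$ and $G^0$ to the Goldstone boson of $W^\pm$. It connects $H_\perp$ and $A_\perp$ to $h_1^\pm$, and $\Phi_{13}$ to $\Phi_{23}$. Each connection has unit strength.
- The generator $2T_3$ sends the $k$-th CP-even state to $a_kG^0+b_kA_\perp$. It acts on $h_1^+$, $\Phi_{13}$, $\Phi_{23}$ with charges $+1,+1,-1$.
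- The field $\Phi_{i3}$ contains the physical scalar with weight $\epsilon_i$ and the Goldstone boson with weight $1-\epsilon_i$.

A pair of distinct complex fields counts as two real pairs. Inserting these elements in Eq. (13), we obtain for all $q^2$

$$
\begin{aligned}
\Sigma_{11}={}&\sum_k\big[a_k^2\hat{\mathcal G}(x_k,m_W^2)+b_k^2\hat{\mathcal F}(x_k,p)\big]+\cos^2\!\gamma\,\hat{\mathcal F}(m_A^2,p)+\sum_nr_n^2\hat{\mathcal G}(p,M_n^2)\\
&+2\epsilon_1\epsilon_2\hat{\mathcal F}(z_1,z_2)+2\epsilon_1(1-\epsilon_2)\hat{\mathcal G}(z_1,y_2)+2\epsilon_2(1-\epsilon_1)\hat{\mathcal G}(z_2,y_1),
\end{aligned}\tag{14}
$$

$$
\begin{aligned}
\Sigma_{33}={}&\cos^2\!\gamma\sum_kb_k^2\hat{\mathcal F}(x_k,m_A^2)+\sum_{k,n}(a_ku_n+b_kr_n)^2\hat{\mathcal G}(x_k,M_n^2)+\hat{\mathcal F}(p,p)\\
&+\sum_{i=1,2}\big[\epsilon_i^2\hat{\mathcal F}(z_i,z_i)+2\epsilon_i(1-\epsilon_i)\hat{\mathcal G}(z_i,y_i)\big],
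\end{aligned}\tag{15}
$$

$$
\Sigma_{3Q}=2\hat{\mathcal F}(p,p)+2Q_1\epsilon_1\hat{\mathcal F}(z_1,z_1)-2Q_2\epsilon_2\hat{\mathcal F}(z_2,z_2).\tag{16}
$$

Equations (9) and (14)–(16) give the exact one-loop scalar contributions to $S$, $T$ and $U$.

### C. Scalar contribution to the parameter T

We now put $T$ in a form in which the large terms have already cancelled. All integrals over $t$ run from $0$ to $\infty$. Define

$$
\ell(x,y)=\int\frac{dt}{(t+x)(t+y)}=\frac{\ln(x/y)}{x-y}\le\frac1{\sqrt{xy}},\qquad \Omega(x)=\frac t{t+m_h^2}-\frac t{t+x}.
$$

At $q^2=0$, Eqs. (11) and (12) give

$$
\begin{aligned}
\hat{\mathcal F}(x,y)&=F(x,y)\equiv\frac{x+y}2-xy\,\ell(x,y)=\frac12\int dt\,t^2\Big(\frac1{t+x}-\frac1{t+y}\Big)^2,\\
\hat{\mathcal G}(x,y)&=\frac{x-m_h^2}2+3\int dt\,\frac{y\,\Omega(x)}{t+y}.
\end{aligned}\tag{17}
$$

The CP-even sector will enter only through three functions of $t$:

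$$
K_h=\sum_ka_k^2\Omega(x_k),\qquad K_\times=\sum_ka_kb_k\Omega(x_k),\qquad K_\perp=\Omega(p)-\sum_kb_k^2\Omega(x_k).\tag{18}
$$

Consider the difference of the first lines of Eqs. (14) and (15). By Eq. (8), the terms $(x-m_h^2)/2$ add up to $\sin^2\gamma\sum_kb_k^2[F(p,0)-F(x_k,0)]$. We combine them with the $F$ terms using

$$
F(x,p)+F(y,p)-F(x,y)=\int dt\,t^2\Big(\frac1{t+x}-\frac1{t+p}\Big)\Big(\frac1{t+y}-\frac1{t+p}\Big)
$$

for $y=m_A^2$ and $y=0$. Equation (4) then gives

$$
\frac{\cos^2\gamma}{t+m_A^2}+\frac{\sin^2\gamma}t-\frac1{t+p}=\frac{\frac12\lambda_9v^2t+\delta p}{t(t+m_A^2)(t+p)} .
$$

This produces the term $I_0$ below.

For the integrals containing $\Omega$, we use Eq. (7) and the resolvent of the matrix (6). With $\mathcal D=(t+m_Z^2)(t+M'^2)+td_0^2$,

$$
\sum_n\frac{M_n^2\,\{u_n^2,\ u_nr_n,\ r_n^2\}}{t+M_n^2}=\Big\{\frac{m_Z^2}{t+m_Z^2}+\frac{d_0^2t^2}{(t+m_Z^2)\mathcal D},\ \ \frac{d_0d_1t}{\mathcal D},\ \ \frac{d_1^2(t+m_Z^2)}{\mathcal D}\Big\}.
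$$

This produces $I_Z$ and $I_{Z'}$. In the second lines of Eqs. (14) and (15) we use $(1-\epsilon_i)y_i=g^2w^2/4\equiv y_0$, which produces $I_b$. The result is

$$
16\pi^2v^2\alpha T=I_0+I_Z+I_{Z'}+I_b,\tag{19}
$$

$$
\begin{aligned}
I_0&=\int dt\,K_\perp\,\frac{\frac12\lambda_9v^2t+\delta p}{(t+m_A^2)(t+p)},\\
I_Z&=-3(m_Z^2-m_W^2)\int dt\,\frac{tK_h}{(t+m_W^2)(t+m_Z^2)},\\
I_{Z'}&=3\int\frac{dt}{\mathcal D}\Big[d_1^2(t+m_Z^2)K_\perp-2d_0d_1tK_\times-\frac{d_0^2t^2K_h}{t+m_Z^2}\Big],\\
I_b&=\big[\epsilon_1^2z_1+\epsilon_2^2z_2-2\epsilon_1\epsilon_2z_1z_2\,\ell(z_1,z_2)\big]-(\epsilon_1-\epsilon_2)^2m_h^2\\
&\quad+6y_0(y_1-y_2)\int dt\,\frac{\epsilon_1\Omega(z_1)-\epsilon_2\Omega(z_2)}{(t+y_1)(t+y_2)} .
\end{aligned}\tag{20}
$$

Two limits provide checks. For $w\to\infty$ at fixed scalar masses, $\delta$, $I_{Z'}$ and $I_b$ vanish, and we recover the formula of Ref. [14] for two doublets and a real singlet. For a heavy state with $a_k=1$, the term $I_Z$ gives the SM logarithm $T\simeq-\frac{3}{16\pi c_W^2}\ln x_k$.

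## IV. Analytical results

The numbers below come from direct substitution in our inequalities. We take $v=246$ GeV, $m_h=125.1$ GeV, $m_W=80.4$ GeV, $m_Z=91.2$ GeV and $\alpha=1/137$, so that $16\pi^2v^2\alpha\simeq(264\ {\rm GeV})^2$. Like Refs. [9,10], we compare with $T=0.01\pm0.12$ [17].

### A. A general bound on T

Assume that $h$ is the lightest CP-even state, so that $m_h^2\le x_2\le x_3$. Let $\mathcal B$ be the $(h_v,R_3)$ block of $\mathcal M$, and let $\mathbf m=(\mathcal M_{h\perp},\mathcal M_{\perp3})^T$. Define

$$
\sigma=\mathbf m^T\mathcal B^{-1}\mathbf m,\qquad x_+=\mathcal M_{\perp\perp},\qquad x_-=x_+-\sigma>0 .
$$

The bound involves one heavy scale, $m_*$, and two quantities $\Delta$ and $\Delta_b$ that will turn out to be of electroweak size:

$$
\begin{aligned}
m_*^2&=\min\{x_-,\,x_2,\,p,\,m_A^2\},\\
\Delta&=\max\big\{|p-x_+|,\ |p-x_-|,\ \mathcal M_{hh}-m_h^2,\ \sqrt{\sigma\mathcal M_{hh}}\big\},\\
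\Delta_b&=\max_i\epsilon_iz_i=\delta+\tfrac12\max\{\lambda_7v_1^2,\lambda_8v_2^2\}.
\end{aligned}\tag{21}
$$

We first bound the functions (18). Block inversion of $t+\mathcal M$ gives

$$
\sum_k\frac{b_k^2}{t+x_k}=\frac1{t+\mu(t)},\qquad \mu(t)=x_+-\mathbf m^T(t+\mathcal B)^{-1}\mathbf m\in[x_-,x_+],\tag{22}
$$

and

$$
K_\perp=\frac{t\,(p-\mu)}{(t+\mu)(t+p)},\qquad K_\times=\frac{(\mathcal B^{1/2}e_h)^T\,t(t+\mathcal B)^{-1}\,(\mathcal B^{-1/2}\mathbf m)}{t+\mu},
$$

where $e_h=(1,0)^T$. The matrix $t(t+\mathcal B)^{-1}$ has norm at most one, so the last numerator has modulus at most $\sqrt{\sigma\mathcal M_{hh}}$. For $K_h$ we use $0\le\Omega(x_k)\le(x_k-m_h^2)/(t+x_k)$ and $\sum_ka_k^2x_k=\mathcal M_{hh}$. Therefore

$$
|K_h|,\ |K_\times|\le\frac\Delta{t+m_*^2},\qquad |K_\perp|\le\frac{t}{t+p}\,\frac\Delta{t+m_*^2}.\tag{23}
$$

We insert these estimates in Eq. (20). In $I_0$ we use $\int dt\,t^2/(t+m_*^2)^4=1/(3m_*^2)$ and $tp/(t+p)^2\le1/4$. In $I_Z$ we use $t\le t+m_W^2$. In $I_{Z'}$ we use $\mathcal D\ge(t+m_Z^2)(t+M'^2)$.

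It remains to bound $I_b$. Its square bracket lies between $0$ and $(\epsilon_1+\epsilon_2)\Delta_b$, because $0<\ell(z_1,z_2)\le(z_1z_2)^{-1/2}$. For its last term we use $|\Omega|\le1$, $y_0\ell(y_1,y_2)\le1$ and $|y_1-y_2|\le m_W^2$. Hence

$$
-\frac{v^2}{w^2}(m_h^2+6m_W^2)\le I_b\le\frac{v^2}{w^2}(\Delta_b+6m_W^2).\tag{24}
$$

Altogether,

$$
\boxed{\begin{aligned}
16\pi^2v^2\alpha|T|\le{}&\Delta\Big[\frac{2|\lambda_9|v^2+3\delta}{12m_*^2}+3(m_Z^2-m_W^2)\,\ell(m_*^2,m_Z^2)\\
&\quad+3(|d_0|+d_1)^2\ell(m_*^2,M'^2)\Big]+\frac{v^2}{w^2}\big(\Delta_b+m_h^2+6m_W^2\big).
\end{aligned}}\tag{25}
$$

No expansion or alignment condition has been used.

In the 331RHN, $(|d_0|+d_1)^2\le m_W^2(\sqrt2+t_W^2)^2/(3-t_W^2)<m_Z^2$. For example, if $|\lambda_{7,8,9}|\le5$, $\delta\le v^2$, $\Delta\le2.5v^2$, $m_*\ge3$ TeV and $w\ge14$ TeV, then $|T|\le0.03$ for every $\tan\phi$.

We now express decoupling in terms of the Lagrangian parameters. Fix the gauge couplings, $\beta$, and two constants $\bar\lambda,\lambda_0>0$. Consider all potentials with

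$$
|\lambda_i|\le\bar\lambda,\qquad\lambda_1\ge\lambda_0,\qquad0<f\le\bar\lambda w .\tag{26}
$$

By Eqs. (2), (4) and (5), the quantities $\mathcal M_{hh}$, $\mathcal M_{h\perp}$, $p-x_+$, $\delta$ and $\Delta_b$ are $O(v^2)$, uniformly in $\phi$. Likewise, $\mathcal M_{h3}$ and $\mathcal M_{\perp3}$ are $O(vw)$, while $\mathcal M_{33}\ge2\lambda_0w^2$. Now

$$
\sigma=\frac{\mathcal M_{\perp3}^2}{\mathcal M_{33}}+\frac{(\mathcal M_{h\perp}-\mathcal M_{h3}\mathcal M_{\perp3}/\mathcal M_{33})^2}{\mathcal M_{hh}-\mathcal M_{h3}^2/\mathcal M_{33}},
$$

and the last denominator equals $1/(\mathcal B^{-1})_{hh}\ge m_h^2$. Thus $\sigma$ and $\Delta$ are $O(v^2)$.

It follows that $x_\pm$, $p$ and $m_A^2$ all equal $M^2+O(v^2)$, with $M^2\ge fw$. By eigenvalue interlacing, $x_2$ is at least the smaller eigenvalue of the $(H_\perp,R_3)$ block. That eigenvalue exceeds the determinant divided by the trace, so $x_2\ge x_-\mathcal M_{33}/(x_++\mathcal M_{33})$.

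Since $w^2\ge fw/\bar\lambda$, both $m_*^2$ and $M'^2$ exceed a fixed multiple of $fw$ once $fw/v^2$ is large. Equation (25) then gives

$$
|T|\le C\,\frac{v^2}{fw}\ln\frac{fw}{v^2}\qquad\text{for }fw\ge C'v^2 .\tag{27}
$$

The constants $C$ and $C'$ are the same for all potentials (26) and all $\tan\phi$. The scalar contribution therefore tends to zero as $fw\to\infty$, including when $w\to\infty$ at fixed $f$.

### B. Stable vacua with vanishing T

Choose any VEVs, any $f>0$, any $\lambda_1>0$ and any $\lambda_{7,8,9}\ge0$. With $\lambda=m_h^2/(2v^2)$, set

$$
\begin{gathered}
\lambda_2=\lambda+\tfrac14\lambda_9\tan^2\phi,\qquad\lambda_3=\lambda+\tfrac14\lambda_9\cot^2\phi,\qquad\lambda_6=2\lambda-\tfrac12\lambda_9,\\
\lambda_4=\frac f{2w}\tan\phi,\qquad\lambda_5=\frac f{2w}\cot\phi .
\end{gathered}\tag{28}
$$

The last two relations are the no-mixing conditions imposed in Ref. [9].

The electroweak vacuum of the potential (1) is not always its global minimum [18], so we check this for the family (28). Write the squared norms of the three triplets as $v_i^2(1+\xi_i)/2$, with $\xi_i\ge-1$. Substitution in Eq. (1) gives the identity

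$$
\begin{aligned}
V-V_{\rm vac}={}&\frac\lambda4(v_1^2\xi_1+v_2^2\xi_2)^2+\frac{\lambda_9}{16}v_1^2v_2^2(\xi_1-\xi_2)^2+\frac{\lambda_1}4w^4\xi_3^2\\
&+\lambda_7|\chi^\dagger\eta|^2+\lambda_8|\chi^\dagger\rho|^2+\lambda_9|\eta^\dagger\rho|^2\\
&+\delta w^2\Big[\Big(1+\frac{\xi_1+\xi_2}2\Big)\Big(1+\frac{\xi_3}2\Big)-\frac{2\sqrt2\,{\rm Re}\det\Phi}{v_1v_2w}\Big].
\end{aligned}\tag{29}
$$

Hadamard's inequality and the inequality of arithmetic and geometric means give

$$
\frac{2\sqrt2\,|\det\Phi|}{v_1v_2w}\le\prod_i\sqrt{1+\xi_i}\le\Big(1+\frac{\xi_1+\xi_2}2\Big)\Big(1+\frac{\xi_3}2\Big).
$$

Every term of Eq. (29) is therefore nonnegative. The vacuum is a global minimum of the tree-level potential for all $f$ and $w$.

For the couplings (28), the matrix (5) is diagonal, with $\mathcal M_{hh}=m_h^2$ and $\mathcal M_{\perp\perp}=p$. Hence $K_h=K_\times=K_\perp=0$. Only $I_b$ survives, and it obeys Eq. (24).

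If in addition $\tan\phi=1$ and $\lambda_7=\lambda_8$, then $\epsilon_1=\epsilon_2$, $z_1=z_2$ and $y_1=y_2$. Equations (14) and (15) then agree term by term at every $q^2$, so

$$
\boxed{T=U=0\quad\text{for every }f>0\text{ and every }v_{\chi'}.}\tag{30}
$$

As an example, take $\tan\phi=1$, $f=w=100$ TeV and $\lambda_1=\lambda_7=\lambda_8=\lambda_9=1/2$. All quartic couplings lie between $0$ and $1/2$, and $m_A\simeq m_H\simeq m_{h_1^+}\simeq100$ TeV. This point has $T=U=0$, and Eq. (A3) gives $|S|<2\times10^{-5}$ in the 331RHN. It exceeds all five upper limits of Ref. [9].

### C. A lower bound on f

Suppose that the matrix (5) is diagonal, with $\mathcal M_{hh}=m_h^2$ and $\mathcal M_{\perp\perp}=m_H^2$. Then Eq. (19) becomes

$$
16\pi^2v^2\alpha T=I_b+(p-m_H^2)\int\frac{t\,dt}{(t+p)(t+m_H^2)}\Big[\frac{\frac12\lambda_9v^2t+\delta p}{(t+m_A^2)(t+p)}+\frac{3d_1^2(t+m_Z^2)}{\mathcal D}\Big].\tag{31}
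$$

Let $\lambda_9>0$ and $p>m_H^2$. Every term under the integral is positive, and $p$, $m_H^2$, $m_A^2$ are all at most $m_A^2+\frac12\lambda_9v^2$. Keeping only the $\lambda_9$ term and using Eq. (24), we find that $T\le T_{\max}$ requires

$$
\frac{fw}{\sin2\phi\,\cos^2\gamma}=m_A^2\ \ge\ \frac{\lambda_9v^2\,(m_{h_1^+}^2-m_H^2)}{6\big[16\pi^2v^2\alpha T_{\max}+(m_h^2+6m_W^2)v^2/w^2\big]}-\frac{\lambda_9v^2}2 .\tag{32}
$$

By Eqs. (4) and (5), the splitting on the right does not depend on $f$. Equation (32) is therefore a lower bound on $f$.

For instance, take $\lambda_2=\lambda_3=\lambda_6/2=\lambda$ and $\lambda_9=5$, with $\lambda_{4,5}$ as in Eq. (28). For $\tan\phi=1$, $w=10$ TeV and $T_{\max}=0.13$, we obtain $m_A\ge0.82$ TeV and $f\ge68$ GeV. For these couplings, $T$ excludes the region $f\lesssim10$ GeV.

Equation (31) also shows where the 2HDM approximation fails. For $M,M'\gg v$ and squared-mass splittings of order $v^2$, its leading term is

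$$
16\pi^2v^2\alpha T-I_b\simeq\frac{p-m_H^2}{6M^2}\Big[\lambda_9v^2+\delta\Big(1+\frac{18\,r\,(r\ln r-r+1)}{(r-1)^2}\Big)\Big],\qquad r=\frac{M'^2}{M^2}.\tag{33}
$$

The 2HDM formula, even when evaluated with the exact masses (4), has $\lambda_9v^2-2\delta$ in the square bracket. It gives the wrong sign for the $\delta$ term, which contributes to $T$ at order $v^2/w^2$.

### D. The two-triplet model

The model considered in Ref. [10] contains only $\rho$ and $\chi$, with $\langle\chi\rangle=(u,0,\omega)^T/\sqrt2$. An $SU(3)_L$ rotation in the 1–3 plane preserves $Q$ and $\langle\rho\rangle$. It brings $\langle\chi\rangle$ to our form, with $w^2=u^2+\omega^2$.

We take $SU(2)_L$ to be the subgroup that fixes $\langle\chi\rangle$. The calculation of Sec. III then applies with $\phi=\pi/2$, after deleting the terms that contain $b_k$, $p$, $m_A^2$ or $z_1$. The heavier CP-even eigenvalue is at least $\mathcal M_{33}=2\lambda_1w^2$. The estimates of Sec. IV A give

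$$
\begin{aligned}
16\pi^2v^2\alpha|T|\le{}&3(2\lambda_3v^2-m_h^2)\big[(m_Z^2-m_W^2)\,\ell(2\lambda_1w^2,m_Z^2)+d_0^2\,\ell(2\lambda_1w^2,M'^2)\big]\\
&+\frac{v^2}{w^2}\big(\tfrac12\lambda_8v^2+m_h^2+6m_W^2\big).
\end{aligned}\tag{34}
$$

This vanishes as $w\to\infty$, whatever the ratio of the heavy neutral and charged masses. For $\lambda_5=0$ the first line is zero, and $\lambda_8\le5$ gives $|T|<0.002$ for all $w\ge10$ TeV.

### E. Comparison with previous limits

Two steps in Ref. [9] account for the difference from our results.

First, the neutral squared masses used there are half of those that follow from the potential (1), while the charged ones are correctly normalized. This leads to $m^2_{h_1^+}=2m_A^2+\lambda_9v^2/2$. That relation would split an $SU(2)_L$ doublet even at $v=0$, and it makes $T$ grow like $fw$. The exact relation, from Eq. (4), is

$$
m^2_{h_1^+}-m_A^2=\tfrac12\lambda_9v^2-\delta .
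$$

Our CP-even and CP-odd mass matrices agree with those of Ref. [15], once the normalization of $f$ is matched.

Second, $h_2^+$ and $H''$ are treated there as the components of a doublet, so that $F(z_1,z_2)$ enters $T$ with coefficient one. Its coefficient in Eq. (14) is $2\epsilon_1\epsilon_2\le v^4/(2w^4)$. At $w=14$ TeV, with $\lambda_{7,8}\le5$ and $f\le50$ GeV as in that scan, Eq. (24) limits the contribution of this whole sector to $|T|<10^{-3}$. The limit of Ref. [10] comes from the same treatment of two mostly singlet states as a doublet.

Equations (27) and (30) also hold for $\beta=-\sqrt3$, so the scalar contribution gives no upper limit in the model of Ref. [11] either. We have not traced the origin of the numerical limits reported there.

## V. Conclusion

We have obtained the exact one-loop dependence of $S$, $T$ and $U$ on the 3-3-1 scalar potential (1), for arbitrary $\beta$. It is given by Eqs. (14)–(16).

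The scalar contribution to $T$ obeys the explicit bound (25), and it tends to zero with growing $fv_{\chi'}$ throughout the parameter region (26). It vanishes identically on a family of globally stable vacua that covers every $f$ and $v_{\chi'}$. It therefore sets no upper limit on these scales or on the scalar masses, and it does not require new scalars within reach of the LHC. In the aligned case with large splittings it gives the lower bound (32) instead.

These results concern the scalar contribution at one loop. A full electroweak fit must also include $Z'$ exchange, $Z$–$Z'$ mixing, vector and fermion loops, and vertex corrections. Perturbativity and vacuum stability restrict $f/v_{\chi'}$ separately.

## References

[1] M. E. Peskin and T. Takeuchi, Phys. Rev. Lett. **65**, 964 (1990); Phys. Rev. D **46**, 381 (1992).

[2] M. Singer, J. W. F. Valle and J. Schechter, Phys. Rev. D **22**, 738 (1980).

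[3] F. Pisano and V. Pleitez, Phys. Rev. D **46**, 410 (1992).

[4] P. H. Frampton, Phys. Rev. Lett. **69**, 2889 (1992).

[5] R. Foot, H. N. Long and T. A. Tran, Phys. Rev. D **50**, R34 (1994).

[6] H. N. Long and T. Inami, Phys. Rev. D **61**, 075002 (2000).

[7] D. Van Loi and P. Van Dong, arXiv:2206.10100.

[8] A. L. Cherchiglia and O. L. G. Peres, arXiv:2209.12063.

[9] A. Doff and C. A. de S. Pires, arXiv:2603.08980. We refer to the March 2026 version.

[10] A. Doff, arXiv:2606.04782.

[11] M. Rehman, M. A. Iqbal, M. E. Gómez and O. Panella, Phys. Rev. D **112**, 055029 (2025), arXiv:2507.18527.

[12] T. Appelquist and J. Carazzone, Phys. Rev. D **11**, 2856 (1975).

[13] J. F. Gunion and H. E. Haber, Phys. Rev. D **67**, 075019 (2003).

[14] W. Grimus, L. Lavoura, O. M. Ogreid and P. Osland, J. Phys. G **35**, 075001 (2008); Nucl. Phys. B **801**, 81 (2008).

[15] L. T. Hue and L. D. Ninh, arXiv:1510.00302.

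[16] J.-M. Gérard and M. Herquet, Phys. Rev. Lett. **98**, 251802 (2007).

[17] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[18] *Is our vacuum global in a 331 model with three triplets?*, arXiv:2509.18250.

## Appendix A: Bounds on S and U

We keep the assumptions and notation that lead to Eq. (25). Differentiating Eqs. (11) and (12) at $q^2=0$ gives

$$
\begin{aligned}
\mathcal F'(x,y)&=J(x,y)\equiv2\int_0^1d\tau\,\tau(1-\tau)\ln[\tau x+(1-\tau)y],\\
\mathcal G'(x,y)&=J(x,y)-4y\int_0^1\frac{\tau(1-\tau)\,d\tau}{\tau x+(1-\tau)y}.
\end{aligned}\tag{A1}
$$

The last term, including its sign, lies in $[-2,0]$. Let $L$ be the largest value of $|\ln(m^2/m_h^2)|$ over the physical scalars. Every $\hat{\mathcal F}'$ and $\hat{\mathcal G}'$ then has modulus at most $C_L=2+L/3$.

Equations (14)–(16) can be written as

$$
\begin{aligned}
4\pi S&=\sum_kb_k^2J(x_k,m_A^2)-J(p,p)+R_S,\\
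4\pi U&=\sum_kb_k^2\big[J(x_k,p)-J(x_k,m_A^2)\big]+J(p,m_A^2)-J(p,p)+R_U .
\end{aligned}\tag{A2}
$$

To bound the remainders, we add the moduli of their coefficients, using Eq. (8) and $\hat{\mathcal G}(m_h^2,y)=0$. With $Q_m=\max_i|Q_i|$,

$$
\begin{aligned}
|R_S|&\le C_L\big[1-a_1^2+2\sin^2\gamma+2(1+Q_m)(\epsilon_1+\epsilon_2)\big],\\
|R_U|&\le C_L\big[2(1-a_1^2)+4\sin^2\gamma+4(\epsilon_1+\epsilon_2)\big].
\end{aligned}
$$

Here $\sin^2\gamma\le v^2/(4w^2)$. For $x_2>m_h^2$, we also have $1-a_1^2\le\Delta/(x_2-m_h^2)$.

A geometric mean lies between the harmonic and arithmetic means. Equation (22) therefore implies

$$
\ln(t+x_-)\le\sum_kb_k^2\ln(t+x_k)\le\ln(t+x_+).
$$

Hence $\sum_kb_k^2J(x_k,y)$ lies between $J(x_-,y)$ and $J(x_+,y)$. When both arguments of $J$ are at least $m_*^2$, each of its partial derivatives lies between $0$ and $1/(6m_*^2)$. We conclude that

$$
4\pi|S|\le\frac{\Delta+|\frac12\lambda_9v^2-\delta|}{6m_*^2}+C_L\Big[\frac\Delta{x_2-m_h^2}+\Big(\frac52+2Q_m\Big)\frac{v^2}{w^2}\Big],\tag{A3}
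$$

$$
4\pi|U|\le\frac\Delta{3m_*^2}+C_L\Big[\frac{2\Delta}{x_2-m_h^2}+\frac{5v^2}{w^2}\Big].\tag{A4}
$$

Under the conditions (26), both right-hand sides are $O\big(C_L\,v^2/(fw)\big)$ at large $fw$.
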